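# Short Proofs of Convexity and Classification for Reduced Delzant Spaces

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $1\to A\to G\to T\to 1$ be an exact sequence of compact Lie groups with $T$ a torus. Lian and Song proved that the reduction $X$ of a connected Hamiltonian $G$-manifold by $A$, however singular, satisfies the Atiyah–Guillemin–Sternberg convexity theorem when the $A$-moment map is proper. We give a short proof, based on one Hessian computation, which assumes no earlier convexity or connectedness theorem. Applied to a symplectic slice, the same argument determines the orbits and stabilizers of $X$ when $\dim X=2\dim T$ and $T$ acts effectively. This yields a short proof of the Lian–Song classification by moment polytopes. It also shows that their hypothesis of connected stabilizers always holds, so it can be dropped, as they conjectured.

## 1. Introduction

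Let $G$ be a compact Lie group acting on a connected symplectic manifold $(M,\omega)$ with an equivariant moment map $J:M\to\mathfrak g^*$. When $G$ is a torus and $M$ is compact, Atiyah [1] and Guillemin–Sternberg [9] showed that $J(M)$ is a convex polytope. Delzant [6] showed that this polytope determines $M$ if the action is effective and $\dim M=2\dim G$. Lian and Song [18] extended the first result, and a topological form of the second, to singular symplectic quotients. The purpose of this paper is to simplify their proofs.

Fix a torus $T$ of dimension $n$.

**Definition 1.1.** *Suppose that $1\to A\xrightarrow{i}G\xrightarrow{\pi}T\to1$ is exact and that $i^*\circ J$ is proper. Then $X=(i^*\circ J)^{-1}(0)/A$ is a reduced $T$-space. The map induced by $J$ is denoted by $J_T:X\to\mathfrak t^*$.*

**Theorem 1.2.** *For every reduced $T$-space $X$:*

*i. each fiber of $J_T$ is connected;*

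*ii. $\Delta:=J_T(X)$ is convex;*

*iii. $\Delta$ is the convex hull of $J_T(X^T)$, which is a finite set.*

By Sjamaar–Lerman [21, Theorems 4.4 and 5.9], a nonempty $X$ has a unique open dense stratum $X_0$. It is a connected symplectic manifold, on which $T$ acts with moment map $J_T$. These facts are presupposed by the next definition, and we need nothing else about the stratification.

**Definition 1.3.** *If $\dim X_0=2n$ and the action of $T$ on $X_0$ is effective, then $X$ is a reduced Delzant $T$-space.*

**Definition 1.4.** *A rational polytope is an $n$ dimensional polytope in $\mathfrak t^*$ whose facets have normal vectors in the lattice $\Lambda=\ker(\exp:\mathfrak t\to T)$.*

**Theorem 1.5.** *The moment images of reduced Delzant $T$-spaces are exactly the rational polytopes. Each rational polytope comes from such a space which is $T$-equivariantly homeomorphic to a complete toric variety.*

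**Theorem 1.6.** *In a reduced Delzant $T$-space all stabilizers are connected. If two such spaces $(X,J_T)$ and $(X',J'_T)$ have the same moment image, then $J_T=J'_T\circ\varphi$ for some $T$-equivariant homeomorphism $\varphi:X\to X'$.*

These are the three theorems of [18], except that the first sentence of Theorem 1.6 is a hypothesis there. For orbifolds it follows from Lerman–Tolman [17], and we know of no earlier proof in general. Spaces with isolated singularities were classified by Burns–Guillemin–Lerman [4]. Koike–Kuroki [15] classify a large class of singular torus spaces topologically, but connected stabilizers and a standard conical local structure are among their axioms. We prove Theorem 1.2 in section 2, Theorem 1.5 in sections 3–4, and Theorem 1.6 in sections 3 and 5.

Let us compare methods. The proof of Theorem 1.2 in [18] uses Kirwan's connectedness theorem [13], the stratification, and a local normal form for $X$. Kirwan's theorem rests in turn on her Morse theory for degenerate functions [12]. Parts i and ii can also be read off from the nonabelian convexity theorem for proper moment maps [11][16][20]. Its proofs use normal forms or symplectic cross-sections, followed by a global argument. Section 2 uses none of these, nor any gradient flow. We show that a critical point of $|J|^2$ is either a local minimum or has index at least two. Hence the preimage of a ball under $J$ is connected. Since the inner product is arbitrary, the ball can be flattened to a segment, and this gives i and ii at once.

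For Theorems 1.5 and 1.6 we use the normal form on $M$ once, to pass to a linear action, and then apply section 2 again. A homeomorphism is obtained by constructing a continuous section of $J_T$. This replaces the constant rank embedding, the minimal coupling and the gluing of semi-global forms in [18].

Several ideas are borrowed. Deriving connectedness from the absence of index one goes back to Atiyah [1]. The use of $|J|^2$, of its Hessian, and of balls to detect convexity is Kirwan's [12][13]. Convexity is expressed through preimages of segments in Knop [14] and Bjorndahl–Karshon [2]. Section 4 uses Delzant's construction [6], Guillemin's potential [8], and the quotient model familiar from Davis–Januszkiewicz [5]. Standard facts about compact group actions, such as the slice and principal orbit theorems, can be found in [3].

## 2. Convexity of the Moment Image

We write $\xi_M$ for the vector field of $\xi\in\mathfrak g$, so that $d\langle J,\xi\rangle=\omega(\xi_M,\cdot)$. The stabilizer of $z\in M$ is $G_z$, annihilators are denoted by $\perp$, and the empty set counts as connected. No group is assumed connected unless it is called a torus.

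### 2.1. Preimages of segments

In this subsection $M$ is any connected Hamiltonian $G$-manifold with proper moment map $J$. Identify $\mathfrak g^*$ with $\mathfrak g$ by an arbitrary invariant inner product, and put
$$f=|J|^2,\qquad M_c=\{f\le c\}.$$

**Lemma 2.1.** *If a critical point $x$ of $f$ is not a local minimum, then the Hessian $Q$ of $f$ at $x$ is negative definite on some 2-plane.*

Proof: Put $\beta=J(x)$. We have $df_y=2\omega(J(y)_M(y),\cdot)$, so $\beta_M(x)=0$. Thus $x$ is fixed by the torus $R=\overline{\exp\mathbb R\beta}$. Differentiating at $x$ gives
$$Q(u,\cdot)=2\omega\big(\beta\cdot u+(dJ_xu)_M(x),\ \cdot\,\big),\qquad u\in T_xM.\tag{2.1}$$
Choose an invariant metric on $M$ and split orthogonally
$$T_xM=T_x(Gx)\oplus W\oplus E,$$
where $W$ is the $R$-fixed part of the normal space to the orbit. Then $E$ is $R$-invariant, and $\beta$ acts injectively on it.

The orbit $Gx$ consists of critical points, so $T_x(Gx)\subset\ker Q$. Also $Q(W,E)=0$ by $R$-invariance. Hence a null vector $u$ of $Q|_E$ lies in $\ker Q$. By (2.1) it satisfies $\beta\cdot u\in E\cap T_x(Gx)=0$, so $u=0$. Thus $Q|_E$ is nondegenerate.

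If $Q|_E$ has a negative eigenvalue, its eigenspace is a representation of the torus $R$ without nonzero fixed vectors. It therefore has dimension at least two, and we are done.

Otherwise $Q|_E$ is positive definite. Put $h(w,e)=f(\exp_x(w+e))$ on a product of small balls in $W$ and $E$. Each $h(w,\cdot)$ is convex. It is also $R$-invariant, hence critical at $e=0$. So $h(w,e)\ge h(w,0)$. Now $\beta_M$ vanishes along $\exp_xW$, so $\langle J,\beta\rangle$ has the constant value $|\beta|^2$ there. It follows that
$$h(w,0)=|\beta|^2+|J(\exp_xw)-\beta|^2\ge f(x).$$
Every orbit near $x$ contains one of the points $\exp_x(w+e)$. So $x$ is a local minimum. $\square$

**Lemma 2.2.** *Every $M_a$ is connected.*

Proof: Let $p,q\in M_a$. Let $c$ be the infimum of those $t\ge a$ for which $p,q$ lie in one component of $M_t$. It is finite because $M$ is path connected. A decreasing intersection of compact connected sets is connected, so $p,q$ lie in one component of $M_c$.

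Suppose that $c>a$, and let $U$ be the component of $p$ in the open set $\{f<c\}$. Then $q\notin\bar U$, for otherwise $q\in U$, and a path from $p$ to $q$ in $U$ would lie in some $M_t$ with $t<c$. We get a contradiction by showing that $\bar U$ is open in $M_c$.

Let $x\in\bar U\setminus U$. Then $f(x)=c$ and $x$ is not a local minimum. It suffices to find a neighborhood $N$ of $x$ such that
$$N\cap\{f<c\}\ \text{ is connected and dense in }\ N\cap M_c.\tag{2.2}$$
Indeed, $N\cap\{f<c\}$ then lies in $U$, and so $N\cap M_c\subset\bar U$.

If $x$ is a regular point, take $f$ as a coordinate. If $x$ is critical, Lemma 2.1 provides a coordinate neighborhood $N=D\times D'$ centered at $x$, with $D$ a closed 2-disc and $D'$ a ball, such that $f$ is strictly concave on each disc $D\times\{w\}$. After shrinking $D'$ we have $f<c$ on the connected set $\partial D\times D'$. Given any other point $y\in N\cap M_c$, draw a chord of its disc through $y$. By strict concavity, $f$ decreases strictly from $y$ to one end of the chord. This proves (2.2). $\square$

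**Theorem 2.3.** (Segment Theorem) *Let $I\subset\mathfrak g^*$ be a closed segment or a point, fixed pointwise by $G$. Then $J^{-1}(I)$ is connected. Consequently the set of $G$-fixed points in $J(M)$ is convex.*

Proof: Subtracting the midpoint of $I$ from $J$, we may assume that $I=[-v,v]$. If $v=0$, then $J^{-1}(I)=M_0$. Otherwise scale the inner product so that $|v|=1$. For $k=1,2,\dots$ define invariant inner products by
$$|sv+w|_k^2=s^2+k|w|^2,\qquad s\in\mathbb R,\quad w\text{ orthogonal to }v.$$
Their closed unit balls decrease to $I$. By Lemma 2.2 the preimages of these balls are compact and connected, and hence so is $J^{-1}(I)$.

If both ends of $I$ lie in $J(M)$, then $J(J^{-1}(I))$ is a connected subset of $I$ containing them. So it equals $I$. $\square$

### 2.2. Proof of Theorem 1.2

We return to Definition 1.1. Identify $\mathfrak t^*$ with $\mathfrak a^\perp\subset\mathfrak g^*$, and note that $G$ fixes it pointwise. The map $J$ is proper because $i^*\circ J$ is. The set $Z=J^{-1}(\mathfrak t^*)$ is compact, $X=Z/A$, and $\Delta=J(M)\cap\mathfrak t^*$. For $z\in Z$ we put
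$$v=J(z),\qquad H=G_z,\qquad B=\pi(H).$$
Thus $B$ is the stabilizer in $T$ of the point $Az\in X$. Its Lie algebra $\mathfrak b$ has annihilator $\mathfrak b^\perp=\mathfrak h^\perp\cap\mathfrak t^*$ in $\mathfrak t^*$.

**Lemma 2.4.** *$\Delta$ contains a neighborhood of $v$ in $v+\mathfrak b^\perp$.*

Proof: Let $Y$ be the component of $z$ in the fixed submanifold $M^H$. For $\xi\in\mathfrak h$ the function $\langle J,\xi\rangle$ is constant on $Y$. Together with equivariance, this shows that $J$ maps $Y$ into $v+(\mathfrak h^\perp)^H$. By the moment map condition, $dJ_z$ maps $T_zM$ onto $\mathfrak h^\perp$. Averaging over $H$, we see that it maps $T_zY=(T_zM)^H$ onto $(\mathfrak h^\perp)^H$. So $J(Y)$ contains a neighborhood of $v$ in $v+(\mathfrak h^\perp)^H$, and this affine space contains $v+\mathfrak b^\perp$. $\square$

Parts i and ii of Theorem 1.2 follow from the Segment Theorem, since $J_T^{-1}(v)=J^{-1}(v)/A$.

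Part iii. If $v$ is an extreme point of $\Delta$, then $\mathfrak b^\perp=0$ by Lemma 2.4, so $B=T$. A compact convex set is the convex hull of its extreme points. Hence $\Delta$ is the convex hull of $J_T(X^T)$.

For finiteness, let $z,z'\in Z$ be nearby points lying over $X^T$. By the slice theorem, after moving $z'$ in its orbit we may assume that $G_{z'}$ fixes a geodesic from $z$ to $z'$. Then $J(z')-J(z)\in\mathfrak t^*$ annihilates $\mathfrak g_{z'}$. Since $\mathfrak g_{z'}$ surjects onto $\mathfrak t$, we get $J(z')=J(z)$. So $J_T$ is locally constant on the compact set $X^T$. $\square$

## 3. Orbits, Stabilizers and Rationality

In this section $X$ is a reduced Delzant $T$-space. By a *face* $F$ of a polytope we always mean a relatively open face. We write $\mathfrak t_F\subset\mathfrak t$ for the annihilator of the directions tangent to $F$, and put $T_F=\exp\mathfrak t_F$.

Call $y\in Z$ *generic* if $\pi(G_y)=1$ and $J^{-1}(J(y))=Gy$.

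**Lemma 3.1.** *Generic points are dense in $Z$, and $\dim\Delta=n$.*

Proof: The torus $T$ acts effectively on the connected manifold $X_0$. By the principal orbit theorem it acts freely on an open dense subset $X_1$. There $J_T$ is a submersion, so $\dim\Delta=n$ and the fibers in $X_1$ have dimension $n$. Each orbit in $X_1$ is therefore open and closed in its fiber in $X$. By Theorem 1.2i it is the whole fiber. So the points of $Z$ over $X_1$ are generic. They are dense because $Z\to X$ is an open map. $\square$

### 3.1. The cone of a symplectic slice

Fix $z\in Z$, with $v,H,B$ as before, and an $H$-invariant splitting $\mathfrak g^*=\mathfrak h^\perp\oplus\mathfrak h^*$. We use the normal form of Marle [19] and Guillemin–Sternberg [10], as stated in [21, Proposition 2.5] and applied to $J-v$:

*There is a unitary $H$-module $V$, with homogeneous quadratic moment map $\Phi:V\to\mathfrak h^*$, such that a neighborhood of $Gz$ is equivariantly diffeomorphic to*
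$$Y_\delta=\{[g,\eta,u]\in G\times_H(\mathfrak h^\perp\times V):\ |\eta|<\delta,\ |u|<\delta\},$$
*with $z=[1,0,0]$ and $J[g,\eta,u]=v+g\cdot(\eta+\Phi(u))$.*

For $w\in\mathfrak t^*$, which is $G$-fixed, it follows that
$$J[g,\eta,u]=v+w\iff\eta+\Phi(u)=w.\tag{3.1}$$
In that case $\Phi(u)=w|_{\mathfrak h}$, and both $\eta$ and $\Phi(u)$ are $H$-fixed. Put
$$\Psi(u)=(\Phi(u),|u|^2),\qquad\Gamma=\Psi(V)\cap\big((\mathfrak h^*)^H\times\mathbb R\big).$$

**Lemma 3.2.** *$\Gamma$ is closed under addition and under multiplication by positive scalars. The fibers of $\Psi$ over $\Gamma$ are connected.*

Proof: Let $S^1$ act on $V$ by scalars. With a suitable identification of the dual of its Lie algebra with $\mathbb R$, the map $\Psi$ is a moment map for $H\times S^1$. It is proper, so by the Segment Theorem $\Gamma$ is convex and the fibers over it are connected. Since $\Psi$ is homogeneous, $\Gamma$ is a cone. $\square$

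### 3.2. Orbits and faces

**Theorem 3.3.** *Each fiber of $J_T$ over $\Delta$ is one $T$-orbit. Every point lying over a face $F$ has stabilizer $T_F$.*

Proof: By Lemma 3.1 we can choose a generic point $y=[1,\eta,u]$ in $Y_\delta\cap Z$. By (3.1), $\Psi(u)\in\Gamma$.

*Step 1. $\Phi^{-1}(0)=\{0\}$.* Otherwise $(0,\epsilon)\in\Gamma$ for all $\epsilon>0$. Adding this to $\Psi(u)$, we find $u'$ with $\Phi(u')=\Phi(u)$ and $|u|<|u'|<\delta$. Then $[1,\eta,u']$ lies in the same fiber of $J$ as $y$, but in a different $G$-orbit. This contradicts the genericity of $y$.

By (3.1) we now have $J^{-1}(v)\cap Y_\delta=Gz$. So $Gz$ is open and closed in the connected set $J^{-1}(v)$, and therefore equals it. This proves the first assertion.

*Step 2. $B$ is connected.* Let $L=\Psi^{-1}(\Psi(u))$, which is connected by Lemma 3.2 and contains $Hu$. For $u'\in L$ the point $[1,\eta,u']$ lies in $J^{-1}(J(y))=Gy$, so $u'\in Hu$. Hence $L=Hu\cong H/H_u$. The group $H_u$ fixes $y$, so $\pi(H_u)=1$. Thus $\pi$ induces a continuous surjection $L\to B$.

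*Step 3. $\mathfrak b=\mathfrak t_F$, where $F$ is the face containing $v$.* By Lemma 2.4, every vector in $\mathfrak b^\perp$ is tangent to $F$. Conversely, let $w$ be a small vector tangent to $F$, so that $v\pm w\in\Delta$. Since $J$ is proper and $J^{-1}(v)\subset Y_\delta$, the fibers over $v\pm w$ lie in $Y_\delta$. By (3.1) there are $u_\pm\in V$ with $\Phi(u_\pm)=\pm w|_{\mathfrak h}$. Then
$$\Psi(u_+)+\Psi(u_-)=(0,\ |u_+|^2+|u_-|^2)\in\Gamma.$$
Step 1 forces $u_\pm=0$. Hence $w|_{\mathfrak h}=0$, that is, $w\in\mathfrak b^\perp$.

Steps 2 and 3 give $B=T_F$. $\square$

**Corollary 3.4.** *$\Delta$ is a rational polytope, all stabilizers in $X$ are connected, and $J_T$ induces a homeomorphism $X/T\to\Delta$.*

Proof: By Theorem 1.2 and Lemma 3.1, $\Delta$ is an $n$ dimensional polytope. For a facet $F$, the one-parameter group $T_F$ is a stabilizer, hence closed. So the normal line $\mathfrak t_F$ is rational. The stabilizers $T_F$ are connected by definition. Finally, $X/T\to\Delta$ is a continuous bijection from a compact space to a Hausdorff space. $\square$

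## 4. Realizing Rational Polytopes

Let $\Delta$ be any rational polytope. Write it, with one inequality for each facet, as
$$\Delta=\{v:\ \ell_i(v)\ge0,\ i=1,\dots,d\},\qquad\ell_i(v)=\langle v,u_i\rangle-\lambda_i,\quad u_i\in\Lambda.$$
For a face $F$ let $I_F=\{i:\ell_i|_F=0\}$. The $u_i$ with $i\in I_F$ span $\mathfrak t_F$, so $T_F$ is a subtorus. The star of $F$ is
$$\operatorname{St}F=\{v\in\Delta:\ \ell_i(v)>0\text{ for all }i\notin I_F\}.$$
It is open in $\Delta$, and is the union of the faces whose closure contains $F$. Define
$$X_\Delta=(T\times\Delta)/\!\sim,\qquad(t,v)\sim(t',v)\iff t^{-1}t'\in T_F,\ \text{ where }v\in F.$$

**Lemma 4.1.** *Let $Y$ be a Hausdorff $T$-space, and let $s:\Delta\to Y$ be a continuous map inducing a bijection $\Delta\to Y/T$. Suppose that $s(v)$ has stabilizer $T_F$ whenever $v\in F$. Then $[t,v]\mapsto t\cdot s(v)$ is an equivariant homeomorphism $X_\Delta\to Y$.*

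Proof: It is a continuous bijection, and $X_\Delta$ is compact. $\square$

The two lemmas below, with Corollary 3.4, prove Theorem 1.5.

### 4.1. The reduced space

**Lemma 4.2.** *There is a reduced Delzant $T$-space $X$ with $J_T(X)=\Delta$ which is equivariantly homeomorphic to $X_\Delta$.*

Proof: Since $\Delta$ is bounded, the $u_i$ generate $\mathfrak t$ as a convex cone. In particular $e_i\mapsto u_i$ defines a surjection $\pi:G=\mathbb R^d/\mathbb Z^d\to T$. Let $A$ be its kernel. Let $G$ act coordinatewise on $M=\mathbb C^d$, with the standard symplectic form scaled so that
$$J(z)=(|z_i|^2+\lambda_i)_{i=1}^d$$
is a moment map. Writing $-\sum u_i$ as a nonnegative combination of the $u_i$ gives $a\in\mathfrak a$ with all $a_i>0$. The function $\langle J,a\rangle$ is proper, and hence so is $i^*\circ J$.

For $v\in\mathfrak t^*$, the equation $J(z)=v$ says that $|z_i|^2=\ell_i(v)$ for all $i$. So $J_T(X)=\Delta$, and $v\mapsto(\sqrt{\ell_i(v)})_i$ induces a continuous section $s$ of $J_T$ with $X=T\cdot s(\Delta)$. Over the interior $\Delta^\circ$ the group $G$ acts freely, so $X$ contains $T\times\Delta^\circ$ as an open dense subset. Thus $X$ is a reduced Delzant $T$-space. By Theorem 3.3, Lemma 4.1 applies to $s$. $\square$

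### 4.2. The toric variety

We recall the definition [7, Chapters 1–3]. The cones $\sigma_F=\sum_{i\in I_F}\mathbb R_{\ge0}u_i$ form a complete fan. Its toric variety $P$ is complete and Hausdorff. It is glued from the spaces of semigroup homomorphisms
$$U_F=\operatorname{Hom}(\sigma_F^\vee\cap\Lambda^*,\mathbb C)$$
by restriction of homomorphisms. It is the disjoint union of the sets
$$O_F=\operatorname{Hom}(\mathfrak t_F^\perp\cap\Lambda^*,\mathbb C^\times),$$
where $O_F$ is embedded in $U_F$ by extension by zero. The torus $T=\operatorname{Hom}(\Lambda^*,S^1)$ acts on $O_F$ with stabilizer $T_F$, and $\log|\cdot|$ identifies $O_F/T$ with $\mathfrak t/\mathfrak t_F$.

**Lemma 4.3.** *$P$ is equivariantly homeomorphic to $X_\Delta$.*

Proof: Define $s:\operatorname{St}F\to U_F$ by
$$s(v)(m)=\prod_i\ell_i(v)^{\langle m,u_i\rangle},\qquad m\in\sigma_F^\vee\cap\Lambda^*,$$
with $0^0=1$. A factor can vanish only if $i\in I_F$, and then its exponent is a nonnegative integer. So these maps are continuous, and they glue to a map $s:\Delta\to P$.

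We have $s(F)\subset O_F$. The induced map $F\to O_F/T=\mathfrak t/\mathfrak t_F$ is $v\mapsto\sum_{i\notin I_F}\log\ell_i(v)\,u_i$. This is the differential on $F$ of
$$g=\sum_{i\notin I_F}(\ell_i\log\ell_i-\ell_i).$$
The function $g$ is continuous and strictly convex on $\bar F$. At a point of $\bar F\setminus F$, its derivative in the direction of any point of $F$ is $-\infty$. So for each $\xi\in\mathfrak t$ the function $g-\xi$ attains its minimum over $\bar F$ inside $F$, and has no other critical point there. Hence $F\to O_F/T$ is bijective, and Lemma 4.1 applies. $\square$

## 5. Classification up to Homeomorphism

Let $X$ be a reduced Delzant $T$-space with polytope $\Delta$. Only Theorem 3.3, Corollary 3.4, and the fact that $X$ is compact and metrizable will be used.

**Lemma 5.1.** *For each face $F$ there is a continuous $T$-equivariant map $r_F:J_T^{-1}(\operatorname{St}F)\to T/T_F$.*

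Proof: All stabilizers over $\operatorname{St}F$ are contained in $T_F$. So $T/T_F$ acts freely on $J_T^{-1}(\operatorname{St}F)/T_F$, with orbit space $\operatorname{St}F$. By Gleason's theorem, a free action of a compact Lie group on a completely regular space defines a principal bundle [3, II.5.8]. Our bundle is trivial because $\operatorname{St}F$ is convex. Take $r_F$ to be the projection to the fiber. $\square$

**Theorem 5.2.** *The map $J_T:X\to\Delta$ has a continuous section.*

Proof: We add the faces one at a time, in order of nonincreasing dimension. The union $\Omega$ of the faces already treated is then open in $\Delta$. Over $\Delta^\circ$, whose torus is trivial, a trivialization as in Lemma 5.1 gives a section. Suppose that $s$ is a section over $\Omega$, and let $F$ be the next face. Then $\operatorname{St}F\setminus F\subset\Omega$, and $F$ is closed in $\Omega'=\Omega\cup F$.

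The set
$$\operatorname{St}F\setminus F=\Big\{v\in\operatorname{St}F:\ \sum_{i\in I_F}\ell_i(v)>0\Big\}$$
is convex. So on this set $r_F\circ s$ lifts to the universal cover $\mathfrak t/\mathfrak t_F$ of $T/T_F$. Using a linear splitting, we get a continuous map $\xi:\operatorname{St}F\setminus F\to\mathfrak t$ with $r_F\circ s=\exp\xi$ modulo $T_F$.

Choose a continuous function $\rho$ on $\Omega'$ which equals $1$ near $F$ and $0$ near the disjoint closed set $\Omega'\setminus\operatorname{St}F$. Extend $\rho\xi$ by zero to $\Omega$, and put
$$s'=\exp(-\rho\xi)\cdot s\quad\text{on }\Omega.$$
This is a continuous section, and $r_F\circ s'=1$ near $F$. For $v\in F$, the map $r_F$ is a bijection from $J_T^{-1}(v)$ to $T/T_F$. Define $s'(v)$ to be the point of this fiber where $r_F=1$.

If $v_k\to v\in F$ in $\Omega'$, then every limit point $x$ of the sequence $s'(v_k)$ satisfies $J_T(x)=v$ and $r_F(x)=1$. So $x=s'(v)$. Since $X$ is compact, $s'$ is continuous at $v$. This completes the induction. $\square$

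Proof of Theorem 1.6: The stabilizers are connected by Corollary 3.4. By Theorems 3.3 and 5.2, Lemma 4.1 gives an equivariant homeomorphism $X_\Delta\to X$ which carries the projection $[t,v]\mapsto v$ to $J_T$. The same holds for $X'$. Composing the inverse of the first homeomorphism with the second gives $\varphi$. $\square$
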